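# Homology stratifications for all permutations, and the limits of ordinary local homology

Claude

*Autonomous unpublished manuscript*

**Abstract** Rourke and Sanderson proved that the simplicial and singular permutation homology groups of a filtered PL space agree if the permutation is allowable and local permutation homology is constant on strata. We remove the first hypothesis and replace the second by a condition which is necessary and sufficient for agreement on all open sets. We then find all perversities for which constancy of ordinary local homology is enough, both for general PL spaces and for normal orientable pseudomanifolds. For these pseudomanifolds and the lower middle perversity, it is enough precisely in dimensions at most six.

## 1 Introduction

Let $\bar X$ be a filtered PL space of dimension $n$, triangulated by $K$, and let $\pi$ be a permutation of $\{0,\dots,n\}$. Rourke and Sanderson [14] define simplicial and singular permutation homology groups and a comparison map
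$$\psi\colon H^\pi_i(K)\to SH^\pi_i(\bar X).$$
Their main theorem says that $\psi$ is an isomorphism under two hypotheses. The first is that $\pi$ is $\bar X$–allowable, which in effect means that it comes from a perversity. The second is that $\bar X$ is a $\pi$–stratification, ie, the local groups $SH^\pi_*(X,X-x)$ are locally constant on strata. Intersection homology can therefore be calculated from filtrations which are far from locally trivial. Their first question is whether constancy of *ordinary* local homology implies the second hypothesis.

We settle the role of both hypotheses. Our main theorem shows that $\psi$ is an isomorphism for every $\pi$–stratification and **every** permutation $\pi$. More precisely, $\psi$ is an isomorphism on all open sets if and only if a support condition holds. We then determine exactly the perversities for which ordinary local homology may be used instead. We also show that, in general, even the "very strong" ordinary homology stratifications of [14] give the wrong groups. These results answer questions 1, 2 and 4 of [14].

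Topological invariance of intersection homology is due to Goresky and MacPherson [7]. It has been extended by King [10], Habegger and Saper [8], Chataur, Saralegi-Aranguren and Tanré [2], Saralegi-Aranguren [15] and Friedman [4, 5] for locally cone-like stratifications, and by Quinn [13] for homotopically stratified sets. Stratifications defined by ordinary local cohomology have been studied algorithmically by Nanda [12]. Our support condition is modelled on the support axiom of [7], and for allowable $\pi$ the main theorem is close to the axiomatic characterisation given there. Other permutations do not come from perversities, and for them even a stratum-preserving homotopy need not give a permitted homology. We overcome this by surgery on homologies.

Section 2 contains the definitions. In section 3 we prove the main theorem and deduce topological invariance. In section 4 we state the classification for ordinary local homology and prove its positive half. The counterexamples are built in section 5, and section 6 records what remains open.

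## 2 Permutation homology

Throughout, $X$ is a PL space triangulated by a locally finite complex in which every simplex is a face of an $n$–simplex. A *filtration* $\bar X=\{X_0\subset\dots\subset X_n=X\}$ consists of closed PL subsets with $\dim X_j\le j$, and its *strata* are the sets $X_j-X_{j-1}$. Open subsets carry the induced filtration. A triangulation $K$ of $\bar X$ is required to have each $X_j$ as a subcomplex, so $X_j$ lies in the skeleton $K^j$. Coefficients are integers unless stated otherwise, and $\dim\emptyset=-1$.

For $R\subset[0,n]=\{0,\dots,n\}$, let $K_R$ be the full subcomplex of the first derived $K^{(1)}$ spanned by the barycentres of simplexes with dimension in $R$. Then
$$\dim(K_R\cap K^j)\le |R\cap[0,j]|-1.\tag{1}$$
The open set $U_R=X-K_{[0,n]-R}$ deformation retracts to $K_R$. Following [14, section 2], put $K^\pi_i=K_{\pi[0,i]}$ and
$$H_i^\pi(K)=\operatorname{Im}\big(H_i(K^\pi_i)\to H_i(K^\pi_{i+1})\big),$$
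where $\pi[0,n+1]$ means $[0,n]$.

Let $d_{i,j}=|\pi[0,i]\cap[0,j]|-1$, and let $e_i$ be the least non-negative integer not in $\pi[0,i]$. Raising either index by 1 raises $d_{i,j}$ by 0 or 1, and $d_{i,j}<j$ if and only if $j\ge e_i$. The permutation is *allowable* if
$$d_{i+1,j}=d_{i,j}+1\quad\text{whenever}\quad 0\le d_{i,j}<j,\tag{$*$}$$
and *$\bar X$–allowable* if this holds for those $j$ whose stratum is non-empty. The allowable permutations are those which first decrease and then increase. They correspond to perversities, and for them $H^\pi_*(K)$ is intersection homology and is a topological invariant [14, sections 3 and 5].

Call a PL $i$–chain $\xi$ *admissible* if $\dim(|\xi|\cap X_j)\le d_{i,j}$ for all $j$. For $U\subset X$ open, the compact admissible chains in $U$ with admissible boundary form a complex. Its homology is $SH^\pi_*(U)$, and relative groups are defined by quotient complexes. By (1), inclusion of chains defines $\psi$.

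**Remark** We use PL chains, as in [6], where [14] uses maps of pseudomanifolds. The two descriptions are identified in [14, section 3] in the allowable case. For other permutations we take the chain description as the definition. It guarantees that a cycle is homologous to itself, which the other description does not.

Let $\mathcal C_i$ be the sheaf of locally finite admissible $i$–chains with admissible boundary, and let $\mathcal H_i$ be the homology sheaves of $\mathcal C_*$. The next lemma adapts the usual softness argument [1, chapter II].

**2.1 Lemma** *For any $\pi$ and any closed $Y\subset X$ there is a spectral sequence*
$$H^a_c(Y;\mathcal H_b)\Rightarrow SH^\pi_{b-a}(X,X-Y).$$
*In particular the stalk of $\mathcal H_i$ at $x$ is $SH^\pi_i(X,X-x)$.*

**Proof** Let $\xi$ be a section of $\mathcal C_i$ over an open neighbourhood $U$ of a compact set $Z$. Triangulate the filtered space $U$ so that $\xi$ is simplicial, and choose a finite subcomplex $P$ which is a neighbourhood of $Z$. In the first derived, keep just those simplexes of $\xi$ which contain a vertex of $P$. The resulting compact chain agrees with $\xi$ near $Z$.

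Its boundary consists of simplexes of $\partial\xi$ and of simplexes in $|\xi|$ containing no original vertex. The latter meet $X_j$ in dimension at most $\max(d_{i,j}-1,-1)\le d_{i-1,j}$. The boundary is thus admissible, and $\mathcal C_i$ is c-soft.

Hence $\Gamma_c(Y;\mathcal C_*|Y)=\Gamma_c(X;\mathcal C_*)/\Gamma_c(X-Y;\mathcal C_*)$. The required spectral sequence is the hypercohomology spectral sequence of the bounded c-soft complex $\mathcal C_*|Y$. ∎

## 3 Homology stratifications

**Definition** A filtration is a *$\pi$–stratification* if each $X_j-X_{j-1}$ is empty or purely $j$–dimensional and the sheaves $\mathcal H_i$ are locally constant on each stratum. An *$H$–stratification* is defined in the same way using ordinary local homology. (Purity is tacit in [14], where it is used in case 2.1 of the proof of stratified general position.)

The set of points where $\mathcal H_i$ has non-zero stalk is a union of open simplexes of any triangulation $K$ of $\bar X$, because $\bar X$ is locally a product along open simplexes. We say that $\bar X$ satisfies the *support condition* if this set has dimension less than $e_i$ for every $i$. Equivalently, $\mathcal H_i$ vanishes off $K^{e_i-1}$.

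**3.1 Main theorem** *Let $\pi$ be any permutation and $\bar X$ any filtration. The following are equivalent.*

*(a) $\bar X$ satisfies the support condition.*

*(b) For every open $U\subset X$ and every triangulation $J$ of the filtered space $U$, the map $\psi\colon H^\pi_*(J)\to SH^\pi_*(U)$ is an isomorphism.*

*Both hold if $\bar X$ is a $\pi$–stratification.*

As in [14], we shall move a cycle off the complex complementary to $K^\pi_i$ and then push it into $K^\pi_i$. The first step uses the following form of homology general position.

**3.2 Theorem** *Suppose that the support condition holds, that $|R|=i+1$, and that $[0,e_i-1]\subset R\subset\pi[0,i+1]$. Then $SH^\pi_i(X,U_R)=0$.*

**Proof** Let $Y=K_{[0,n]-R}$ and $0\le a\le n-i$. The set $[0,e_{i+a}-1]-R$ has at most $a$ elements. Indeed it is empty if $a=0$, and otherwise it lies in $\pi[0,i+a]-R$. By (1), $Y\cap K^{e_{i+a}-1}$ has dimension less than $a$. Since $\mathcal H_{i+a}|Y$ vanishes off this closed set, $H^a_c(Y;\mathcal H_{i+a})=0$. Now apply lemma 2.1. ∎

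The track of the second step may be inadmissible, and we need to repair it. Call an $(i+1)$–chain *nearly admissible* if, for each $j$, it meets $X_j$ in dimension at most $d_{i,j}+1$ and misses $X_j$ when $d_{i,j}=-1$.

**3.3 Lemma** *Suppose that the support condition holds. An admissible $i$–cycle which bounds a nearly admissible chain $\eta$ also bounds an admissible chain.*

**Proof** Suppose that $\eta$ is not admissible. Let $j$ be greatest such that $|\eta|$ meets $X_j-X_{j-1}$ in dimension greater than $d_{i+1,j}$. Put $d=d_{i,j}$. Then $d\ge0$, $d_{i+1,j}=d$, and the intersection has dimension $d+1$. We shall lower $j$ without changing $\partial\eta$.

Subdivide $K$ so that $\eta$ is simplicial and every $X_k$ is a full subcomplex. Let $\tau$ be a $(d+1)$–simplex of $|\eta|$ with interior in $X_j-X_{j-1}$. Let $L$ be its link and put $L_k=L\cap X_k$. Write the sum of the terms of $\eta$ containing $\tau$ as a join $\tau*\lambda$.

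As $\partial\eta$ is admissible, $\tau\not\subset|\partial\eta|$. So $\lambda$ is a cycle of dimension $i-d-1$ in the augmented chain complex of $L$. Near admissibility gives
$$\dim(|\lambda|\cap L_k)\le d_{i,k}-d-1\qquad(k\ge j).\tag{2}$$
We claim that $\lambda=\partial\mu$ for a PL chain $\mu$ in $L$ with
$$\dim(|\mu|\cap L_k)\le d_{i+1,k}-d-1\qquad(k\ge j).\tag{3}$$

Near an interior point $x$ of $\tau$, identify $X_k$ with $\mathbb R^d\times\mathbb R\times cL_k$ for $k\ge j$, where $c$ denotes the infinite cone. By (2), the $i$–cycle $\mathbb R^d\times0\times c\lambda$ is admissible. The carrier of $x$ in $K$ has dimension $s$ with $d<s\le j$. Thus $d_{i,s}\le d<s$, so $s\ge e_i$ and $\mathcal H_i$ vanishes at $x$. The cycle therefore bounds an admissible chain near $x$.

Triangulate this chain linearly, with $\mathbb R^d$ as a subcomplex. Near an interior point of a $d$–simplex of $\mathbb R^d$ it has the form $\mathbb R^d\times Z$. Here $Z$ is a conical chain in $\mathbb R\times cL$ with $\partial Z=\pm c\lambda$ and
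$$\dim\big(|Z|\cap(\mathbb R\times cL_k)\big)\le d_{i+1,k}-d.$$
Taking $k=j$ shows that $|Z|$ meets the axis $\mathbb R$ at most in the origin. So the projection to $cL$ is proper on $|Z|$. The image of $Z$ is a conical chain $\pm c\mu$, and this $\mu$ proves the claim.

Now add $\pm\partial(\tau*\mu)$ to $\eta$, so as to replace $\tau*\lambda$ by $\pm\partial\tau*\mu$. Do this for all such $\tau$ at once. By fullness, no simplex of $\eta$ contains two of them. By (3), the new pieces meet $X_k$ in dimension at most $d_{i+1,k}$ for $k\ge j$. Also $\mu$ misses $X_j$, so they meet $X_j$ only inside $\partial\tau\subset|\eta|$.

The new chain is therefore nearly admissible and satisfies the admissibility bound on $X_k-X_{k-1}$ for all $k\ge j$. Repeating the process proves the lemma. ∎

**Proof of the main theorem** Suppose first that $\bar X$ is a $\pi$–stratification and $x\in X_j-X_{j-1}$ with $j\ge e_i$. An admissible $i$–cycle defined near $x$ gives a section of $\mathcal H_i$ which vanishes off the cycle. Since $d_{i,j}<j$, it vanishes at points of the stratum arbitrarily close to $x$. By local constancy it vanishes at $x$. So $\mathcal H_i$ vanishes off $X_{e_i-1}$, and (a) holds.

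*(a) implies (b).* The support condition passes to open subsets, so we may take $U=X$ and $J=K$. Put $S=\pi[0,i]$ and $T=\pi[0,i+1]$.

By theorem 3.2, $SH^\pi_{i+1}(X,U_T)=0$ (trivially so if $i=n$). Hence a cycle in $K_S$ which bounds an admissible chain also bounds in $U_T\simeq K_T$. This proves that $\psi$ is injective.

Again by theorem 3.2, each class in $SH^\pi_i(X)$ has a representative $\xi$ in $U_S$. Subdivide $K^{(1)}$ to make $\xi$ simplicial, and then subdivide barycentrically. The vertices of each simplex $(v_0,\dots,v_i)$ of $\xi$ are now naturally ordered, with increasing carriers in $K^{(1)}$. For each vertex $v$ choose a vertex $gv$ of its carrier lying in $K_S$, which is possible because $v\in U_S$. The prisms
$$\sum_k(-1)^k(gv_0,\dots,gv_k,v_k,\dots,v_i)$$
add up to a chain $\eta$ with $\partial\eta=\xi-g\xi$, where $g\xi$ is a cycle in $K_S$.

Each displayed simplex lies in a simplex of $K^{(1)}$, which meets $X_j$ in a face. So it meets $X_j$ in the convex hull of its vertices in $X_j$. Those of the $v$'s lying in $X_j$ are $v_0,\dots,v_l$ for some $l\le d_{i,j}$. If $k\le l$, the hull has dimension at most $l+1$. If $k>l$, it lies in $K_S\cap X_j$, which has dimension at most $d_{i,j}$. Thus $\eta$ is nearly admissible. By lemma 3.3, $\xi$ and $g\xi$ represent the same class, so $\psi$ is onto.

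*(b) implies (a).* Let $\sigma\in K$ have dimension at least $e_i$. By (1) it has an interior point $x\notin K^\pi_i$. Its open star $N$ is a filtered open cone with vertex $x$ on $\Lambda=\partial\sigma*\operatorname{lk}\sigma$.

Give $N-x\cong\Lambda\times\mathbb R$ a product triangulation $J$, with a copy of $\Lambda$ at each integer level. The levels $\le m$, together with $x$, form a copy of $\sigma*\operatorname{lk}\sigma$ shrunk towards $x$. Triangulate this part as $\sigma*\operatorname{lk}\sigma$ and the rest by $J$. We obtain a triangulation $J_m$ of $N$ with $x\notin(J_m)^\pi_i$.

Since $\psi$ is onto for $J_0$, the map $SH^\pi_i(N-x)\to SH^\pi_i(N)$ is onto. Since $\psi$ is onto for $J$, any class in $SH^\pi_{i-1}(N-x)$ is represented by a cycle $z$ in $J^\pi_{i-1}$. By compactness, $z$ lies in $(J_m)^\pi_{i-1}$ for some $m$. If the class dies in $N$, injectivity of $\psi$ for $J_m$ shows that $z$ bounds in $(J_m)^\pi_i\subset N-x$.

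So $SH^\pi_{i-1}(N-x)\to SH^\pi_{i-1}(N)$ is injective. It follows that $SH^\pi_i(N,N-x)=0$, as required. ∎

**Example** Let $\bar X$ be a PL stratification with one singular stratum, of dimension $j$, whose link is a manifold $F$. Then $\bar X$ is a $\pi$–stratification if and only if $\tilde H_{i-d_{i,j}-1}(F)=0$ for every $i$ for which $(*)$ fails at $j$.

To see this, note that on the singular stratum $\mathcal H_i$ is ordinary local homology if $d_{i,j}=j$, and is zero if $d_{i,j}=-1$. Otherwise, sweeping an admissible conical cycle along a generic ray in $\mathbb R^j$ gives a nearly admissible null-homology. In lemma 3.3 we now have $L-L_j\simeq F$, so the stated vanishing is exactly what is needed to repair it. Conversely, the proof of the claim in that lemma shows that the vanishing is necessary.

For instance, let $\pi$ have successive values $6,5,1,4,0,2,3$, and let $F$ be a closed 4–manifold. Filter the join $S^1*F$ by $S^1$. This $\pi$ is not $\bar X$–allowable, but the filtration is a $\pi$–stratification exactly when $H_1(F)=0$.

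### Topological invariance

**3.4 Corollary** *For each $\pi$ and $i$ there is an allowable permutation $\rho$ such that $H^\pi_i(K)\cong H^\rho_i(K)$ whenever $K$ triangulates a filtration satisfying the support condition for $\pi$. Hence any two such complexes which are homeomorphic have isomorphic groups $H^\pi_*$.*

**Proof** We may assume $i<n$. Let $S$ and $T$ be as above. For allowable $\rho$, the filtration of $K$ by skeleta is a $\rho$–stratification, so our results apply to it.

*Case 1: $0\in S$.* Let $\rho$ list $S$ in decreasing order and then its complement in increasing order, so that $\rho(i+1)=e_i$. Let $z$ be an $i$–cycle in $K_S$. An $(i+1)$–chain in $K_T$ is $\rho$–admissible for the skeleta. So if $z$ bounds in $K_T$, then it bounds in $K^\rho_{i+1}$, by injectivity of $\psi$ for $\rho$. Conversely, an $(i+1)$–chain in $K^\rho_{i+1}$ is nearly admissible for $\pi$. So if $z$ bounds there, then it bounds in $K_T$, by lemma 3.3 and injectivity of $\psi$ for $\pi$.

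*Case 2: $0\notin S$.* Let $\rho$ list $T$ in decreasing order and then its complement in increasing order. Put $R=\rho[0,i]$. By theorem 3.2, $SH^\pi_i(X,U_R)$ and $SH^\pi_{i+1}(X,U_T)$ vanish. So every $i$–cycle in $K_S$ is homologous in $U_T$ to one in $K_R$. Since $0\notin R$, the same argument for $\rho$ gives the converse. Thus $H^\pi_i(K)$ and $H^\rho_i(K)$ are the same subgroup of $H_i(K_T)$. ∎

## 4 Ordinary homology stratifications

From now on $n\ge2$ and $\pi$ is allowable. The corresponding perversity has $p_0=0$ and $p_k-p_{k-1}\in\{0,1\}$. Put
$$q_k=k-2-p_k.$$
An $i$–chain is admissible if and only if it meets each $X_{n-k}$ in dimension at most $i-2-q_k$, or not at all [14, section 3]. We write $SH_*$ for the groups of the given filtration. We write $IH_*=H^\pi_*$ for true intersection homology, which is given by the skeleta or by any PL stratification.

Recall that $X$ is a *pseudomanifold* if each $(n-1)$–simplex lies in exactly two $n$–simplexes. It is *normal* if, in addition, simplexes of codimension at least 2 have connected links.

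**4.1 Theorem** *Fix $n$ and an allowable $\pi$.*

*(i) The map $\psi$ is an isomorphism for every $H$–stratification if and only if $q_{n-2}<0$ or $q_n\le0$.*

*(ii) Every $H$–stratification is a $\pi$–stratification if and only if $q_{n-2}<0$.*

*(iii) Suppose that $p_2=0$, as in [6]. Then $\psi$ is an isomorphism for every $H$–stratification of a normal orientable pseudomanifold if and only if*
$$q_{n-2}\le0\qquad\text{or}\qquad q_k\ge\min(k-2,\,q_n-1)\ \text{ for all }k.$$

*In each excluded case, failure occurs for the intrinsic $H$–stratification of a compact space.*

For the lower middle perversity, $q_k=\lfloor(k-1)/2\rfloor$ for $k\ge2$, and the condition in (iii) holds exactly when $n\le6$. For the upper middle perversity it holds exactly when $n\le5$.

We prove sufficiency here and necessity in section 5. The groups $SH_*$ are intersection homology groups of the skeletal stratification, for a perversity which depends on the simplex. So the standard results of [3, chapters 4 and 5] apply to them. We use Mayer–Vietoris, the Künneth formula with a manifold factor, agreement of PL and singular chains, and the following *cone formula*.

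Let $\sigma$ be a simplex with interior in $X_{n-k}-X_{n-k-1}$, with open star $N$ and link $L$. Filter $L$ using $N-\operatorname{int}\sigma\cong\mathbb R^{\dim\sigma+1}\times L$. Then:

- $\widetilde{SH}_m(N)$ is $\widetilde{SH}_m(L)$ for $m\le q_k$, and is zero otherwise.
- On $\operatorname{int}\sigma$, the stalk of $\mathcal H_{m+\dim\sigma+1}$ is $\widetilde{SH}_m(L)$ for $m>q_k$, and is zero otherwise.

If $\sigma$ has codimension $l$, the support condition at $\sigma$ therefore reads
$$\widetilde{SH}_m(L)=0\quad\text{for}\quad q_k<m\le q_l.\tag{4}$$

**Proof of sufficiency** We verify (4) by downward induction on $\dim\sigma$. The main theorem, applied to $N-\operatorname{int}\sigma$, allows us to replace $SH(L)$ by $IH(L)$ when convenient. By purity, $\sigma$ is a face of an $(n-k)$–simplex $\tau$ of $X_{n-k}$. Put $\varepsilon=-1$ in (i) and (ii), and $\varepsilon=0$ in (iii).

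*Case 1: $q_k\le\varepsilon$.* On the union of the strata satisfying this inequality, the cone formula shows that stars have the $SH$ of a point. For $\varepsilon=0$ this uses normality. The usual Mayer–Vietoris argument then shows that $SH$ is ordinary homology on every open subset of this union. Local constancy gives
$$\widetilde{SH}_m(L)=\tilde H_m(L)\cong\tilde H_{m-(l-k)}(\operatorname{lk}\tau).$$
If $m\le q_l$, then $m-(l-k)\le q_k\le\min(\varepsilon,k-2)$. The last group is then zero, because $\operatorname{lk}\tau$ is non-empty for $k\ge1$ and, in (iii), connected for $k\ge2$.

Since (4) is vacuous when $q_k=q_l$, this already proves (i) when $q_n\le0$.

*Case 2: $q_{n-2}\le\varepsilon<q_k$.* We need only consider a vertex $\sigma$ in the 1–dimensional stratum, with $q_{n-1}=\varepsilon+1$ and $m=\varepsilon+2$. Let $Z\subset L$ be the non-empty finite set of directions along that stratum. For $z\in Z$, local constancy says that $\tilde H_*(L)\to H_*(L,L-z)$ is an isomorphism, so $L-z$ is acyclic.

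We have $SH_*(L-Z)=H_*(L-Z)$. By the cone formula, $SH_r(L,L-Z)$ is zero for $r\le m$ and is $H_r(L,L-Z)$ for $r>m$. Compare the exact sequences of the pair. This gives $SH_r(L)\cong H_r(L)$ for $r>m$, and
$$SH_m(L)\cong\operatorname{Im}\big(H_m(L-Z)\to H_m(L)\big).$$
The image is zero, since the map factors through $H_m(L-z)$. This proves (4).

These calculations also prove sufficiency in (ii). On strata with $q_k<0$, the sheaves $\mathcal H_i$ are the ordinary ones. If $q_{n-1}=0$, then on the 1–dimensional stratum $\mathcal H_i$ is zero for $i\le2$ and maps isomorphically to the ordinary sheaf for $i\ge3$.

*Case 3: the second condition of (iii) holds and $0<q_k<m\le q_l$.* Work with the skeletal filtration. For each $r$, either $q_r=r-2$, or $q_r\ge m-1$ and admissible $m$–cycles miss $K^{n-r}$. So every admissible $m$–cycle is admissible for the zero perversity, and $IH^{\bar0}_m(N)\to IH_m(N)$ is onto.

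For open sets $U$ in a normal oriented pseudomanifold, $IH^{\bar0}_m(U)\cong H^{n-m}_c(U)$, naturally for inclusions [6, 7]. Let $N'\subset N$ be the open star of $\tau$. Local constancy and universal coefficients show that $H^*_c(N')\to H^*_c(N)$ is an isomorphism. Hence $IH_m(N')\to IH_m(N)$ is onto. The first group is zero since $m>q_k$, and the second is $IH_m(L)$ since $m\le q_l$. ∎

## 5 Pinched products

**5.1 Proposition** *Let $0\le a\le f\le n-4$, and suppose that one of the following holds.*

*(A) $q_{f+1}=a-1$, $q_{f+2}=a$ and $q_n\ge a+1$.*

*(B) $q_{f+1}=q_{f+2}=a\ge1$ and $q_n\ge a+2$.*

*Then there is a compact space whose intrinsic $H$–stratification has strata only in codimensions $0$, $f+1$ and $f+2$, and for which $\psi$ is not injective. If $0<a<f$, it is a normal orientable pseudomanifold.*

**Proof** *The construction.* Let $F=S^a\times S^{f-a}$. Choose a ball $D^f\subset F$ missing $S^a=S^a\times\mathrm{pt}$, and let $F_0$ be the closure of its complement. Writing $CF$ for the closed cone, put
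$$V=(S^1\times CF)\cup_{S^1\times D^f}(D^2\times D^f).$$
This polyhedron is contractible. Away from the circle $\gamma=S^1\times\text{vertex}$, it is an orientable manifold with boundary $A=\partial(D^2\times F_0)$. Let $\hat V=V\cup A\times[0,\infty)$.

Triangulate $V$ and embed it in the vector space having its vertices as a basis. Put $j=n-f-2\ge2$ and write $y=(y_1,y')\in\mathbb R^j$. Define
$$h(y)=\begin{cases}\max(0,\ |y_1|-\|y'\|_\infty)&\text{in case (A)},\\ \max(0,\ \|y'\|_\infty-|y_1|)&\text{in case (B)}.\end{cases}$$
The *pinched product* is the polyhedral cone
$$X=\{(y,h(y)v):v\in V\}\ \cup\ \{(y,tv):v\in A,\ t\ge h(y)\}.$$
Define a proper surjection $\Phi\colon\mathbb R^j\times\hat V\to X$ by $\Phi(y,v)=(y,h(y)v)$ on $V$ and $\Phi(y,v,t)=(y,(h(y)+t)v)$ on the collar. Its only non-trivial point inverses are the sets $y\times V$ with $y\in Y=h^{-1}(0)$.

Take as strata the purely $j$–dimensional set $Y$, the $(j+1)$–manifold $\Sigma=\Phi((\mathbb R^j-Y)\times\gamma)$, and the remaining dense orientable $n$–manifold $X^{\rm reg}$.

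If $0<a<f$, then $F$, $A$ and $V-\gamma$ are connected. So every point has arbitrarily small neighbourhoods meeting $X^{\rm reg}$ in a connected set, and $X$ is a normal orientable pseudomanifold.

*Ordinary local homology.* The filtration is locally trivial off $Y$. By Smale's Vietoris theorem [16], a proper surjection of polyhedra whose point inverses are contractible polyhedra is a homology equivalence over every open set. This applies to $\Phi$.

Let $\Delta\subset\mathbb R^j$ be a cube, and let $Q=\Phi(\Delta\times(V\cup A\times[0,1]))$. For $y\in Y\cap\operatorname{int}\Delta$, the set $Q$ is a neighbourhood of $y$. The restriction $H_*(X,X-Q)\to H_*(X,X-y)$ is identified by $\Phi$ with the isomorphism
$$H_*(\mathbb R^j,\mathbb R^j-\Delta)\otimes H_*(V,A)\to H_*(\mathbb R^j,\mathbb R^j-y)\otimes H_*(V,A).$$
So local homology is locally constant on $Y$, and we have an $H$–stratification.

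The total rank of local homology is 1 on $X^{\rm reg}$, 3 on $\Sigma$ and 5 on $Y$. The intrinsic $H$–stratification of [14, section 5] successively removes the top-dimensional points at which local homology is locally constant on what remains. It therefore gives exactly these three strata.

*Intersection homology.* In each case we give an open set $O\supset X^{\rm reg}$ such that the open sets $X^\pm=O\cup\{\pm y_1>0\}$ have intersection $O$ and union $X-0$. We also give a cycle $z$ in $\Phi(0\times A\times1)$. Inside $X^{\rm reg}$, this cycle can be moved to the fibre over any $y$.

In case (A), take $O=X^{\rm reg}\cup\operatorname{int}Y$, the interior being taken in $\mathbb R^j$. Let $z=\mathrm{pt}\times S^a\subset S^1\times F_0$, a reduced cycle if $a=0$. Admissible $(a+1)$–chains miss $Y$, since $q_{f+2}=a$. The projection $\hat V-\gamma\to F$ shows that $z$ does not bound in $X^{\rm reg}$. Thus $z\ne0$ in $\widetilde{IH}_a(O)$. But $z$ dies in both $X^\pm$, because $a>q_{f+1}$ allows us to cone it to a point of $\Sigma$ over $(\pm1,0)$.

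In case (B), take $O=X-Y$ and $z=S^1\times S^a$. Since $q_{f+1}=a$, the cone and Künneth formulae give $z\neq0$ in $IH_{a+1}(S^1\times CF)$. Attaching the 2–handle does not kill it, since $a\ge1$. As $O$ is homeomorphic to an open subset of $\mathbb R^j\times\hat V$, we have $z\ne0$ in $IH_{a+1}(O)$. Again $z$ dies in both $X^\pm$, because $a+1>q_{f+2}$ allows us to cone it to $(\pm1,0)\in\operatorname{int}Y$.

Mayer–Vietoris now gives $IH_m(X-0)\ne0$, where $m=a+1$ in case (A) and $m=a+2$ in case (B). Since $q_{f+2}<m\le q_n$, the cone formula at the origin gives
$$IH_m(X)\ne0,\qquad SH_m(X)=0.$$
For a compact example, take the suspension of the link of the origin. It has the same local structure as $X$, and by Mayer–Vietoris the classes in $IH_m(X)$ survive in it. ∎

**Proof of necessity in theorem 4.1** For (i) and (ii), suppose $q_{n-2}\ge0$, and let $f$ be least with $q_{f+2}=0$. Then $0\le f\le n-4$. If $q_n\ge1$, case (A) applies with $a=0$, proving (i).

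By the main theorem, this example is not a $\pi$–stratification. That conclusion does not depend on the values $q_k$ for $k>f+2$, since there are no strata of those codimensions. We may alter these values to make $q_n\ge1$, so (ii) follows too.

For (iii), suppose that both conditions fail, and let $k$ be least with $q_k<k-2$. Then $k\ge3$, $q_{k-1}=q_k=k-3$ and $q_n\ge q_k+2$, so $n\ge k+2$. If $k\ge4$, apply case (B) with $a=k-3$ and $f=k-2$. If $k=3$, let $f$ be least with $q_{f+2}=1$. Then $2\le f\le n-4$, and case (A) applies with $a=1$. ∎

### Very strong stratifications

The stratum $Y$ above is not a homology manifold, and one might hope that a stricter definition would remove the failure. The strictest proposed in [14] is that of a *very strong* $H$–stratification, in which the local homology of every $X_k$ is locally constant on each stratum contained in it.

**5.2 Theorem** *There is a normal orientable pseudomanifold of dimension 21 with a very strong $H$–stratification, all of whose strata are manifolds, for which $\psi$ is not injective for the lower middle perversity.*

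**Proof** We need the values $q_{14}=6$, $q_{15}=7$, $q_{20}=9$ and $q_{21}=10$. We first construct a group action which intersection homology detects and ordinary homology does not.

Let $M$ be the part of the hypersurface $x^2+y^3+z_1^3+\dots+z_5^3=1$ lying in a large ball in $\mathbb C^7$. The alternating group $A_5$ permutes the $z_i$. It commutes with $\varphi(x,y,z)=(-x,e^{2\pi i/3}y,z)$.

By Pham's theorem [11, section 9], $M$ contains an invariant join of one set of two points and six sets of three points, and the inclusion is a homotopy equivalence. So its reduced homology is $I_2\otimes I_3\otimes I_3^{\otimes5}$ in degree 6, where $I_r$ is the reduced $H_0$ of $r$ points. Here $A_5$ acts non-trivially. Also $\varphi^2-\varphi+1=0$, so $\varphi-1$ is invertible.

Let $F=\partial(M\times D^2)$, a closed 13–manifold. Apart from $H_0$ and $H_{13}$, its homology is $H_6(F)=H_6(M)$ and $H_7(F)=H^6(M)$. The finite group generated by $A_5$ and $\varphi$ preserves orientation and has a fixed point in $F$. Choose an invariant triangulation [9] and an invariant ball $D^{13}$ around this point. Form $V$ and $A$ as before.

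Now form the pinched product over the real interval $[0,4]$, using a PL function $0\le h\le1$ which is positive exactly on small intervals around 1 and 3. Cut it off at $t=2$ and attach $[0,4]\times D^2\times F_0$ along $[0,4]\times A$. Finally identify the two ends by $\varphi$. The result is a compact connected normal orientable 16–dimensional pseudomanifold $B$ with an action of $A_5$.

It has a locally trivial stratification $B_0\subset B_1\subset B_2\subset B$. Here $B_1$ consists of two arcs, $B_0$ is their set of endpoints, and $B_2$ is the union of $B_1$ and two 2–spheres. The group fixes $B_2$ pointwise.

Since $V\cup_A(D^2\times F_0)=S^1*F$, the space $B$ is a quotient, with contractible point inverses, of the mapping torus of $\varphi$ on $S^1*F$. By the Wang sequence it has the homology of $S^1\times S^{15}$. Being perfect, $A_5$ acts trivially on this homology. So it acts trivially on the homology of every term of the filtration of $B$.

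Cut $B$ into two halves along the fibres over 0 and 2. Each of these fibres is $CA\cup(D^2\times F_0)$, and has $IH_7=H_7(F)$ because $q_{15}=7$. These classes die in both halves, since each half contains one of the 2–spheres and $q_{14}=6$. Mayer–Vietoris gives an equivariant surjection $IH_8(B)\to H_7(F)\oplus H_7(F)$. Hence $A_5$ acts non-trivially on $IH_8(B;\mathbb Q)$.

Next let $D$ be the Poincaré homology sphere with an open ball removed. Then $\partial(D\times D^2)$ is a homology 4–sphere whose fundamental group $G$ is finite and maps onto $A_5$. Remove two open balls to obtain a homology cobordism $P$ between 3–spheres, with universal cover $\tilde P$. The equivariant Euler characteristic of the universal cover of the closed manifold is twice the regular representation. It follows that $H_2(\tilde P;\mathbb Q)$ contains every non-trivial irreducible rational representation of $G$.

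Put $W=(\tilde P\times B)/G$. Its boundary consists of two copies of $S^3\times B$. Cone these off separately, with vertices $x_+$ and $x_-$, to obtain $L$. Let $L(B_k)\subset L$ be the result of the same construction on $B_k$. Let $X$ be the open cone on $L$, which is a normal orientable 21–dimensional pseudomanifold. Filter it by
$$X_0=\emptyset,\qquad X_1=\dots=X_4=c\{x_+,x_-\},\qquad X_{k+5}=cL(B_k).$$
The strata are manifolds, and the filtration is locally trivial away from the vertex.

As $G$ acts trivially on $H_*(B_k)$, the Serre spectral sequence shows that $(\tilde P\times B_k)/G$ has zero homology relative to either end. So $L(B_k)-x_+$ and $L(B_k)-x_-$ are acyclic for every $k$. As in case 2 of section 4, this says that the local homology of $X_{k+5}$ is locally constant along $X_1$ at the vertex. The stratification is therefore very strong.

With rational coefficients, transfer and the Künneth formula give
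$$IH_*(W)=\big(H_*(\tilde P)\otimes IH_*(B)\big)_G.$$
The boundary contributes only to the terms involving $H_0(\tilde P)$ and $H_3(\tilde P)$. The term $(H_2(\tilde P)\otimes IH_8(B))_G$ is non-zero, so $IH_{10}(\partial W)\to IH_{10}(W)$ is not onto. Since $q_{20}=9$, its cokernel injects into $IH_{10}(L)$. The cone formula now gives $IH_{10}(X)\ne0$, because $q_{21}=10$, and $SH_{10}(X)=0$, because the vertex lies in the stratum of codimension 20. ∎

## 6 Questions answered and questions remaining

Theorem 4.1(ii) is a complete answer to question 1 of [14]. In particular, for the perversities of Goresky and MacPherson the answer is yes exactly when $n\le3$.

Question 2 asks whether a filtration-respecting inclusion which is a homology equivalence on all strata and their closures is an equivalence on intersection homology. The inclusion of one end $S^3\times B\subset W$ is a counterexample. All that remains to be checked is that $G$ acts trivially on $H_*(B-B_2)\cong H^{16-*}(B,B_2)$. This is an extension of trivial modules, and $G$ is perfect, so the action is trivial.

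Question 4 asks whether strata must be homology manifolds. The stratum $Y$ in proposition 5.1 shows that they need not be, even for the intrinsic $H$–stratification of a normal orientable pseudomanifold. The same example serves for $\pi$–stratifications, since on normal pseudomanifolds the top perversity gives ordinary homology.

We have not classified the perversities for which very strong stratifications suffice, and we do not claim that 21 is the least dimension in theorem 5.2.

**Question 1** For which $n$ and $\pi$ is $\psi$ an isomorphism for every very strong $H$–stratification?

**Question 2** Does every $H$–stratification of a normal complex algebraic variety give its middle intersection homology? Theorem 4.1(iii) shows that it does in complex dimension at most three.
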